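\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ZN}{\mathcal{Z}_N}
\newcommand{\Eel}{E^{\rm MF}}
\newcommand{\FC}{F^{\rm Corr}_N}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Determinantal 2D plasmas with holes: a short proof]{A short proof of the free-energy variation formulae for determinantal 2D plasmas with holes}
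\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider the 2D Coulomb gas at $\beta=2$ in a quadratic trap, with macroscopic holes created by clusters of pinned unit charges. For small and separated holes, Rougerie showed that the correlation energy is insensitive to rigid motions of the holes, and computed how it changes with their number. We give a short and elementary proof of both results. It rests on the fact that any linear combination of $M$ coherent states is concentrated within distance $O(\sqrt{M/N})$ of their centers, however these are arranged. The original hypotheses on the spacing and the energy of the pinned charges are not needed. We also correct the remainder term and a normalization in the formula for several holes.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The free energy of a trapped 2D Coulomb gas of $N$ particles is given to leading order, $N^2$, by a mean-field energy. What remains is called the correlation energy, and it is known in great generality up to order $N$, see~\cite{LS,Ser}. The subsequent terms are expected to reflect the geometry of the droplet, the region that the particles occupy. At inverse temperature $\beta=2$, for a connected droplet with density $1/\pi$ and Euler characteristic $\chi$, the prediction of~\cite{JMP,ZW} is
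\begin{equation}\label{eq:ZW}
\FC=-\frac14N\log N-\frac12\left(\frac{\log2\pi}{2}-1\right)N-\frac{6-\chi}{24}\log N+O(1),
\end{equation}
with a constant term involving a spectral determinant of the complement of the droplet. Expansions of this type have been proved for radial potentials~\cite{BKS} and for quadratic potentials with one point charge~\cite{BSY,BYY}. See~\cite{BF} for a survey.

Rougerie~\cite{Rou} tested the prediction on droplets with several holes of general shapes. The holes are produced as in~\cite{RY}, by pinning $M\propto N$ unit charges in a few clusters. His two main results, Theorems~2.4 and~2.6 of~\cite{Rou}, are that

\medskip

\noindent(i) moving a hole changes the correlation energy by an exponentially small amount;

\smallskip

\noindent(ii) the correlation energy with $n$ holes is the sum of the $n$ one-hole correlation energies, plus explicit terms that agree with~\eqref{eq:ZW}.

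\medskip

The purpose of this note is to prove (i) and (ii) more simply. Like~\cite{Rou}, we start from an exact formula~\cite{AV,Lam,LLR} for the partition function in terms of an $M\times M$ determinant of Ginibre kernels. One has to replace the kernel by its infinite-volume limit, and to factorize the determinant over the clusters. In~\cite{Rou} these are two separate steps, based on Hadamard's inequality and on an expansion over permutations. Both give \emph{additive} errors, which must be compared with a lower bound on the determinant. That bound is deduced from the general free-energy expansion to order $N$, and it requires hypotheses on the arrangement of the pinned charges.

We estimate the \emph{relative} error directly, so that no lower bound is needed. The determinant is a Gram determinant of coherent states, and the relative error depends only on the spaces $\cV_j$ spanned by the coherent states of each cluster. The argument has two steps.

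\medskip

\noindent$\bullet$ Every function in $\cV_j$ is concentrated near the $j$-th cluster (Lemma~\ref{lem:loc}). This is proved with one explicit polynomial.

\smallskip

\noindent$\bullet$ Hence the spaces $\cV_j$ are almost orthogonal to each other, and to the orbitals missing from the finite kernel. In orthonormal bases of the $\cV_j$, the matrix is therefore exponentially close to the identity (Lemma~\ref{lem:decouple}). This replaces the kernel and factorizes the determinant at the same time.

\medskip

Both steps have antecedents. Nazarov and Sodin~\cite[Section~3]{NS} obtained multiplicative clustering for the zeros of the Gaussian entire function from the almost orthogonality of similar spaces. They treat a fixed number of points, with constants coming from a compactness argument, whereas we need $M\propto N$. The polynomial in Lemma~\ref{lem:loc} is the one from the proof of Tur\'an's first main theorem on power sums~\cite{Tur}, \cite[Chapter~5]{Mon}. The lemma can also be read as an elementary bound on a partial Bergman kernel, in the spirit of~\cite{CM}.

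The only outside results that we use are Frostman's characterization of equilibrium measures and the expansions of Stirling and Barnes.

\section{Model and results}

\subsection{Pinned charges and holes}

We identify the plane with $\C$ and write $dA=d^2z/\pi$. The Coulomb potential and the Coulomb interaction of measures are denoted by
$$
U^\mu(z)=-\int\log|z-y|\,d\mu(y),\qquad D(\mu,\mu')=\int U^\mu\,d\mu'.
$$
Fix an integer $n\geq1$ and a constant $c_*>0$. For $j=1,\ldots,n$, the \emph{cluster} $\bw_j$ is a list of $M_j\geq c_*N$ distinct points, and $\nu_j$ is the sum of the Dirac masses at these points. We write $\bw=(w_1,\ldots,w_M)$ for the list of all the points, and
$$
M=\sum_jM_j,\qquad J=N+M,\qquad c_j=\frac{M_j}{N},\qquad c=\frac MN,\qquad \nu=\sum_j\nu_j.
$$
Constants in $O(\cdot)$, and the meaning of ``$N$ large'', depend only on $n$ and $c_*$.

\begin{definition}[\textbf{Screening region}]\label{def:screen}\mbox{}\\
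A bounded Borel set $H_j$ is a screening region for $\bw_j$ if the measure $\eta_j=N\1_{H_j}dA$ satisfies
\begin{equation}\label{eq:screen}
U^{\nu_j}\geq U^{\eta_j}\ \mbox{ on }\C,\qquad U^{\nu_j}=U^{\eta_j}\ \mbox{ outside }H_j.
\end{equation}
\end{definition}

This is~\cite[Definition~2.1]{Rou}; for existence see~\cite[Section~3]{LRY}. Each cluster comes with such a region, its \emph{hole}, which follows the cluster under rigid motions. The points of $\bw_j$ belong to $H_j$, because $U^{\nu_j}$ is infinite there. Expanding the equality in~\eqref{eq:screen} at infinity gives
\begin{equation}\label{eq:moments}
\int d(\eta_j-\nu_j)=0,\qquad\int z\,d(\eta_j-\nu_j)=0.
\end{equation}
In particular $H_j$ has area $\pi c_j$. We make a single hypothesis.

\begin{assumption}[\textbf{Small, separated holes}]\label{asum}\mbox{}\\
For all $j$ and all $j'\neq j$,
$$
\dist(H_j,H_{j'})\geq7\left(\sqrt{c_j}+\sqrt{c_{j'}}\right),\qquad\sup_{z\in H_j}|z|\leq1-8\sqrt{c_j}.
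$$
\end{assumption}

\begin{remark}[Comparison with the original hypotheses]\label{rem:hyp}\mbox{}\\
The standing Assumption~2.3 of~\cite{Rou} places each $H_j$ in a disk $D_j\subset D(0,\sqrt{1+c})$. With $\rho$ the largest of the radii, it requires
$$
\rho\leq r_1\min_{j\neq j'}\dist(D_j,D_{j'})\leq r_1r_2\min_j\dist\left(D_j,\partial D(0,\sqrt{1+c})\right)
$$
for sufficiently small $r_1,r_2$, the middle term being absent if $n=1$. Comparing areas gives $\sqrt{c_j}\leq\rho$, whence $\sqrt{1+c}\leq1+\sqrt n\,\rho$. So Assumption~\ref{asum} holds as soon as $r_1\leq1/14$ and $r_1r_2\leq1/(8+\sqrt n)$. For $n=1$ it also allows a hole of any shape and diameter in $D(0,1-\delta)$, provided $c\leq\delta^2/64$. Assumption~2.2 of~\cite{Rou}, on the spacing and the energy of the points, is dropped.\hfill$\diamond$
\end{remark}

\subsection{Main results}

The partition function of $N$ mobile particles in the presence of the pinned charges is
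\begin{equation}\label{eq:Z}
\ZN(\bw)=\int_{\C^N}\prod_{k<\ell}|z_k-z_\ell|^2\prod_{k=1}^N\left(e^{-N|z_k|^2}\prod_{i=1}^M|z_k-w_i|^2\,dA(z_k)\right).
\end{equation}
The mean-field energy is the infimum, over positive measures $\sigma$ of mass $N$,
\begin{equation}\label{eq:MF}
\Eel(\bw)=\inf_\sigma\big(\cE[\sigma]+D(\sigma,\nu)\big),\qquad\cE[\sigma]=\frac N2\int|z|^2d\sigma+\frac12D(\sigma,\sigma),
\end{equation}
and the correlation energy is
$$
\FC(\bw)=-\frac12\log\ZN(\bw)-\Eel(\bw).
$$
We write $\FC(\bw_j)$ for the same quantity when only the $j$-th cluster is present.

The first result contains~\cite[Theorem~2.4]{Rou}, which is the case of one translated cluster.

\begin{theorem}[\textbf{Moving the holes}]\label{thm:move}\mbox{}\\
Let $\bw'$ be obtained from $\bw$ by translating and rotating each cluster independently. If $\bw$ and $\bw'$ both satisfy Assumption~\ref{asum} then, for $N$ large,
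$$
\left|\FC(\bw')-\FC(\bw)\right|\leq e^{-c_*N/5}.
$$
\end{theorem}

The second result involves two explicit sequences,
\begin{align}
s(N)&=\log N!-N\log N+\frac N2\log(2\pi N),\label{eq:s}\\
b(J)&=\sum_{m=0}^{J-1}\log m!-\frac{J^2}2\log J+\frac34J^2-\frac J2\log2\pi.\label{eq:b}
\end{align}

\begin{theorem}[\textbf{Changing the number of holes}]\label{thm:add}\mbox{}\\
Under Assumption~\ref{asum},
\begin{equation}\label{eq:add}
\FC(\bw)-\sum_{j=1}^n\FC(\bw_j)=\frac{n-1}2s(N)-\frac12b(N+M)+\frac12\sum_{j=1}^nb(N+M_j)+\cR_N
\end{equation}
with $|\cR_N|\leq e^{-c_*N/5}$ for $N$ large. In particular,
\begin{align}\label{eq:addexp}
\FC(\bw)-\sum_{j=1}^n\FC(\bw_j)&=\frac{n-1}4N\log N+\frac{n-1}2\left(\frac{\log2\pi}2-1\right)N\nonumber\\
&\quad+\frac{5(n-1)}{24}\log N+(n-1)\left(\frac{\zeta'(-1)}2+\frac{\log2\pi}4\right)\nonumber\\
&\quad+\frac1{24}\Big(\log(1+c)-\sum_{j=1}^n\log(1+c_j)\Big)+\frac{n-1}{24N}+O(N^{-2}).
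\end{align}
\end{theorem}

Expansion~\eqref{eq:addexp} is that of~\cite[Theorem~2.6]{Rou}, whose printed statement needs two amendments.

\begin{remark}[Remainder and normalization]\label{rem:corr}\mbox{}\\
(a) In~\cite{Rou} the expansion stops at the constant term, and the remainder is said to be at most $e^{-CN}$. For $n\geq2$ this is false, as the term $(n-1)/(24N)$ shows. The reason is that~\cite[Appendix~A]{Rou} treats the remainder of a Stirling-type expansion as exponentially small. Exponential accuracy does hold if the factorials are left unexpanded, and this is~\eqref{eq:add}. Similar powers of $1/N$ appear for a single point charge~\cite[Section~2.1]{BYY}.

\smallskip

\noindent(b) The term of order $N$ in~\eqref{eq:ZW} and~\eqref{eq:addexp} corresponds to the measure $dA$ in~\eqref{eq:Z}. With Lebesgue measure, as written in~\cite{Rou}, every $\ZN$ is multiplied by $\pi^N$. One must then add $\frac{n-1}2N\log\pi$ to the right sides of~\eqref{eq:add} and~\eqref{eq:addexp}. Theorem~\ref{thm:move} is unaffected.\hfill$\diamond$
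\end{remark}

The two theorems are proved together, as follows:
\begin{itemize}
\item Section~\ref{sec:MF} splits the mean-field energy into contributions of the individual holes.
\item Section~\ref{sec:coh} derives the exact formula and two pointwise bounds.
\item Section~\ref{sec:proof} factorizes the determinant and concludes.
\item Appendix~\ref{app} records the expansions of $s$ and $b$.
\end{itemize}

\section{The mean-field energy}\label{sec:MF}

We denote the energy of the pinned charges, and its defect with respect to the uniformly filled hole, by
$$
\cH(\bw)=\frac N2\sum_i|w_i|^2-\sum_{i<\ell}\log|w_i-w_\ell|,\qquad\cS(\bw_j)=\cE[\eta_j]-\cH(\bw_j).
$$

\begin{lemma}[\textbf{Splitting the mean-field energy}]\label{lem:MF}\mbox{}\\
Each $\cS(\bw_j)$ is invariant under translations and rotations of $\bw_j$. Under Assumption~\ref{asum},
\begin{equation}\label{eq:MFsplit}
\Eel(\bw)+\cH(\bw)=\frac38J^2-\frac14J^2\log\frac JN-\sum_{j=1}^n\cS(\bw_j).
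\end{equation}
\end{lemma}

\begin{proof}
The logarithmic terms of $\cS(\bw_j)$ are invariant under rigid motions. The remaining term is $\frac N2\int|z|^2d(\eta_j-\nu_j)$, which is invariant by~\eqref{eq:moments}.

Let $R=\sqrt{J/N}$, $\tau=N\1_{D(0,R)}dA$ and $\eta=\sum_j\eta_j$. The holes are disjoint subsets of $D(0,R)$, so $\sigma=\tau-\eta$ is a positive measure of mass $N$. We have
$$
U^\tau(z)=\begin{cases}\frac N2(R^2-|z|^2)-J\log R&\mbox{if }|z|\leq R,\\ -J\log|z|&\mbox{if }|z|\geq R,\end{cases}
$$
which gives $\cE[\tau]=\frac38J^2-\frac14J^2\log(J/N)$. Now write
$$
\frac N2|z|^2+U^\nu+U^\sigma=\Big(\frac N2|z|^2+U^\tau\Big)+\big(U^\nu-U^\eta\big).
$$
The first bracket is constant on the closed disk and larger outside. The second is nonnegative and vanishes outside the holes by~\eqref{eq:screen}, hence on the support of $\sigma$ by lower semicontinuity. Thus the left side is constant on the support of $\sigma$ and no smaller elsewhere. By Frostman's criterion~\cite[Theorem~I.3.3]{ST}, a compactly supported measure of finite energy with this property is the minimizer in~\eqref{eq:MF}. Since $D(\sigma,\nu)=D(\sigma,\eta)$, we get
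$$
\Eel(\bw)=\cE[\sigma]+D(\sigma,\eta)=\cE[\tau]-\cE[\eta].
$$
Finally, for $j\neq j'$, two applications of~\eqref{eq:screen} give $D(\eta_j,\eta_{j'})=D(\nu_j,\eta_{j'})=D(\nu_j,\nu_{j'})$. The interactions between different clusters therefore cancel in $\cE[\eta]-\cH(\bw)$, which equals $\sum_j\cS(\bw_j)$.
\end{proof}

\section{Coherent states}\label{sec:coh}

\subsection{The exact formula}

Let $\cB\subset L^2(\C,N\,dA)$ be the Bargmann space, made of the square-integrable functions of the form $F(z)e^{-N|z|^2/2}$ with $F$ entire. Scalar products are antilinear in the first argument. The functions
$$
\varphi_m(z)=\sqrt{N^m/m!}\;z^me^{-N|z|^2/2},\qquad m\geq0,
$$
form an orthonormal basis of $\cB$. Let $P$ be the orthogonal projector onto the span of $\varphi_0,\ldots,\varphi_{J-1}$. The coherent state centered at $w$ is
$$
\psi_w(z)=\sum_{m\geq0}\overline{\varphi_m(w)}\varphi_m(z)=e^{Nz\overline w-N|w|^2/2-N|z|^2/2}.
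$$
It has norm $1$, and $\langle\psi_w,f\rangle=f(w)$ for all $f\in\cB$. Coherent states with distinct centers are linearly independent, because distinct exponentials are. The magnetic translation
$$
T_af(z)=e^{\mathrm iN\operatorname{Im}(z\overline a)}f(z-a)
$$
is unitary on $\cB$ and maps $\psi_w$ to $\psi_{w+a}$, up to a phase. Consequently the Gram determinant of a cluster,
$$
\cG(\bw_j)=\det\big[\langle\psi_w,\psi_{w'}\rangle\big]_{w,w'\in\bw_j}>0,
$$
is invariant under translations. Its entries are invariant under rotations about the origin, so it is invariant under all rotations too.

The next identity is known~\cite{AV,Lam,LLR}. We include its proof for completeness.

\begin{lemma}[\textbf{The partition function as a Gram determinant}]\label{lem:exact}\mbox{}\\
We have
$$
\ZN(\bw)=C_{N,J}\,e^{2\cH(\bw)}\det\big[\langle\psi_{w_i},P\psi_{w_\ell}\rangle\big]_{i,\ell=1}^M,\qquad C_{N,J}=\frac{N!}{N^N}\prod_{m=0}^{J-1}\frac{m!}{N^m}.
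$$
\end{lemma}

\begin{proof}
Put $(x_1,\ldots,x_J)=(w_1,\ldots,w_M,z_1,\ldots,z_N)$. By Vandermonde's formula, the integrand of~\eqref{eq:Z} multiplied by $e^{-2\cH(\bw)}$ equals $|\det[\varphi_m(x_i)]|^2\prod_{m<J}m!/N^m$. Expansion along the pinned variables gives
$$
\det[\varphi_m(x_i)]=\sum_S\pm\det[\varphi_m(w_i)]_{m\in S}\,\det[\varphi_m(z_k)]_{m\notin S},
$$
where $S$ runs over the subsets of $\{0,\ldots,J-1\}$ with $M$ elements. The last factors are orthogonal in $L^2(dA^{\otimes N})$, with squared norm $N!/N^N$. It remains to use the Cauchy--Binet formula
$$
\sum_S\big|\det[\varphi_m(w_i)]_{m\in S}\big|^2=\det\Big[\sum_{m<J}\varphi_m(w_i)\overline{\varphi_m(w_\ell)}\Big]=\det\big[\langle\psi_{w_i},P\psi_{w_\ell}\rangle\big].\qedhere
$$
\end{proof}

\subsection{Localization}

Here is the key estimate. We will apply it to each cluster separately.

\begin{lemma}[\textbf{Combinations of coherent states stay near their centers}]\label{lem:loc}\mbox{}\\
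Let $y_1,\ldots,y_K\in\C$ be arbitrary and put $d(z)=\min_i|z-y_i|$. Every $f$ in the span of $\psi_{y_1},\ldots,\psi_{y_K}$ satisfies
\begin{equation}\label{eq:loc}
|f(z)|^2\leq e^{4K-Nd(z)^2/11}\,\|f\|^2\qquad\mbox{for all }z\in\C.
\end{equation}
\end{lemma}

\begin{proof}
By a magnetic translation we may assume $z=0$. Let $d=d(0)$, and let $L$ be the smallest integer with $L\geq Nd^2/11-K$. If $L\leq0$, the claim follows from $|f(0)|\leq\|f\|$. Otherwise $d>0$, and we set
$$
p(z)=\prod_{i=1}^K\Big(1-\frac z{y_i}\Big),\qquad g=1-pq,
$$
where $q$ is the Taylor polynomial of $1/p$ at $0$ up to order $L-1$. The function $pq\varphi_0$ vanishes at every $y_i$, so it is orthogonal to $f$. As $\varphi_0=\psi_0$, it follows that
\begin{equation}\label{eq:dual}
f(0)=\langle\varphi_0,f\rangle=\langle g\varphi_0,f\rangle.
\end{equation}

Let $r=d/2$. By construction, $g=\sum g_mz^m$ contains only degrees $L\leq m\leq L+K-1$. These satisfy $m<Nd^2/11$. Since $4e<11$, we have for such $m$
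$$
\|z^m\varphi_0\|^2=\frac{m!}{N^m}\leq\Big(\frac mN\Big)^m\leq\Big(\frac{d^2}{11}\Big)^m\leq r^{2m}e^{-L}.
$$
The norm $|h|_r=\sum|h_m|r^m$ on power series is submultiplicative, and $r/|y_i|\leq1/2$. Hence $|p|_r\leq(3/2)^K$ and $|q|_r\leq|1/p|_r\leq2^K$, so that $|g|_r=|pq|_r-1\leq3^K$. The triangle inequality now gives
$$
\|g\varphi_0\|^2\leq|g|_r^2\,e^{-L}\leq(9e)^Ke^{-Nd^2/11}.
$$
As $9e<e^4$, the claim follows from~\eqref{eq:dual}.
\end{proof}

We also need the standard fact that the orbitals discarded by $P$ are small inside the droplet.

\begin{lemma}[\textbf{High orbitals avoid the droplet}]\label{lem:tail}\mbox{}\\
Let $R=\sqrt{J/N}$. If $h\in\cB$ and $Ph=0$, then
$$
|h(z)|^2\leq e^{-N(R-|z|)^2}\|h\|^2\qquad\mbox{for }|z|\leq R.
$$
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, $|h(z)|^2\leq\|h\|^2\sum_{m\geq J}|\varphi_m(z)|^2$. With $x=|z|/R\leq1$, and using $x\leq e^{x-1}$, the sum is
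$$
e^{-Jx^2}\sum_{m\geq J}\frac{(Jx^2)^m}{m!}\leq x^{2J}e^{J(1-x^2)}\leq e^{-J(1-x)^2}.\qedhere
$$
\end{proof}

\section{Proofs of the main results}\label{sec:proof}

\subsection{Factorizing the determinant}

\begin{lemma}[\textbf{Removing the projector and separating the clusters}]\label{lem:decouple}\mbox{}\\
Under Assumption~\ref{asum}, for $N$ large,
$$
\log\det\big[\langle\psi_{w_i},P\psi_{w_\ell}\rangle\big]_{i,\ell=1}^M=\sum_{j=1}^n\log\cG(\bw_j)+O\big(N^{5/2}e^{-5c_*N/22}\big).
$$
\end{lemma}

\begin{proof}
Let $\cV_j$ be the span of the $\psi_w$ with $w\in\bw_j$, and let $B_j$ be the union of the open disks $D(w,7\sqrt{c_j})$ with $w\in\bw_j$. By Assumption~\ref{asum} the sets $B_j$ are disjoint, $B_j\subset D(0,1-\sqrt{c_j})$, and $M_j\leq N$. Put
$$
\eps^2=11Ne^{-5c_*N/11}.
$$
For $f\in\cV_j$, integrating~\eqref{eq:loc} gives
\begin{align*}
\|\1_{B_j^c}f\|^2&\leq e^{4M_j}\|f\|^2\sum_{w\in\bw_j}\int_{|z-w|\geq7\sqrt{c_j}}e^{-N|z-w|^2/11}\,N\,dA(z)\\
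&=11M_je^{-5M_j/11}\|f\|^2\leq\eps^2\|f\|^2.
\end{align*}
Now let $h$ belong either to $\cV_{j'}$ with $j'\neq j$, or to $\ker P$. Then $\|\1_{B_j}h\|\leq\eps\|h\|$. In the first case this holds because $B_j\subset B_{j'}^c$. In the second, Lemma~\ref{lem:tail} gives $\|\1_{B_j}h\|^2\leq Ne^{-M_j}\|h\|^2$. Splitting the scalar product over $B_j$ and its complement, we obtain
\begin{equation}\label{eq:orth}
|\langle f,h\rangle|\leq2\eps\|f\|\,\|h\|.
\end{equation}
The choice $h=(1-P)f$ shows in particular that $\|(1-P)f\|\leq2\eps\|f\|$.

Choose an orthonormal basis of each $\cV_j$, and list all these vectors as $u_1,\ldots,u_M$. The matrix $A$ expressing the $\psi_{w_i}$ in terms of the $u_\alpha$ is block diagonal, and its blocks satisfy $|\det A_j|^2=\cG(\bw_j)$. With $\Gamma=[\langle u_\alpha,Pu_\beta\rangle]$ we thus have
$$
\det\big[\langle\psi_{w_i},P\psi_{w_\ell}\rangle\big]=\det(A^*\Gamma A)=\det\Gamma\,\prod_{j=1}^n\cG(\bw_j).
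$$
By~\eqref{eq:orth} and the bound on $(1-P)f$, every entry of the Hermitian matrix $\Gamma-I$ has modulus at most $4\eps$. Its eigenvalues therefore have modulus at most $4M\eps$, which is below $1/2$ for $N$ large. Hence $|\log\det\Gamma|\leq8M^2\eps$, and $M\leq nN$.
\end{proof}

\subsection{Collecting the terms}

To each cluster we attach the quantity
$$
\cW(\bw_j)=\cS(\bw_j)-\frac12\log\cG(\bw_j)-\frac{M_j}4\log(2\pi N).
$$
It does not depend on the other clusters. Like $\cS$ and $\cG$, it is invariant under translations and rotations.

\begin{proposition}[\textbf{The correlation energy is a sum over the holes}]\label{pro:sum}\mbox{}\\
Under Assumption~\ref{asum}, for $N$ large,
\begin{equation}\label{eq:sum}
\FC(\bw)=-\frac12s(N)-\frac12b(N+M)+\sum_{j=1}^n\cW(\bw_j)+O\big(N^{5/2}e^{-5c_*N/22}\big).
\end{equation}
\end{proposition}

\begin{proof}
Lemmas~\ref{lem:exact} and~\ref{lem:MF} give the identity
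\begin{multline*}
\FC(\bw)=-\frac12\Big(\log C_{N,J}+\frac34J^2-\frac{J^2}2\log\frac JN\Big)\\
+\sum_{j=1}^n\cS(\bw_j)-\frac12\log\det\big[\langle\psi_{w_i},P\psi_{w_\ell}\rangle\big].
\end{multline*}
By~\eqref{eq:s} and~\eqref{eq:b}, the bracket on the first line equals
$$
\log N!-N\log N+b(J)+\frac J2\log(2\pi N)=s(N)+b(J)+\frac M2\log(2\pi N).
$$
We conclude by Lemma~\ref{lem:decouple} and $M=\sum_jM_j$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:move} and~\ref{thm:add}]
Since $5/22>1/5$, the error in~\eqref{eq:sum} is $o(e^{-c_*N/5})$. The other terms on the right side are the same for $\bw$ and $\bw'$, which proves Theorem~\ref{thm:move}.

Each cluster taken alone also satisfies Assumption~\ref{asum}. Subtract from~\eqref{eq:sum} its $n$ one-cluster versions. The terms $\cW(\bw_j)$ cancel, leaving~\eqref{eq:add}. Inserting~\eqref{eq:Stirling} and~\eqref{eq:Barnes} below, with $N+M=(1+c)N$ and $N+M_j=(1+c_j)N$, gives~\eqref{eq:addexp}.
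\end{proof}

\appendix

\section{Two classical expansions}\label{app}

Stirling's series~\cite[Section~5.11]{NIST} gives
\begin{equation}\label{eq:Stirling}
s(N)=\frac N2\log N+\left(\frac{\log2\pi}2-1\right)N+\frac12\log(2\pi N)+\frac1{12N}+O(N^{-3}).
\end{equation}
The product $\prod_{m<J}m!$ is the value $G(J+1)$ of the Barnes function, whose expansion~\cite[Section~5.17]{NIST} amounts to
\begin{equation}\label{eq:Barnes}
b(J)=-\frac1{12}\log J+\zeta'(-1)+O(J^{-2}).
\end{equation}

\end{document}
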